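\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Recovering a space from its gauge groups]{Recovering a finite complex from its gauge groups}
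\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, 55R37, Secondary 55P60, 57K40, 81T13.}
\keywords{gauge group, current group, classifying space, $p$-adic homotopy type, four-manifold}

\begin{abstract}
Let $X$ be a connected finite $CW$-complex, of any dimension and with any fundamental group. We show that the classifying spaces of the $SU(n)$-gauge groups over $X$, for large $n$, determine the $p$-adic homotopy type of $X$. It follows that two finite complexes have the same $p$-completed current groups, as loop spaces, if and only if they are $p$-adically equivalent. We also show that a smooth, closed, simply-connected $4$-manifold is determined up to homeomorphism by the loop space type of its current group, for any one simply-connected, simple, compact Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected finite $CW$-complex, let $G$ be a compact connected Lie group and let $P$ be a principal $G$-bundle over $X$. The \emph{gauge group} $\G(P)$ is the group of automorphisms of $P$ covering the identity of $X$. If $P$ is trivial this is the \emph{current group} $\map(X,G)$. Two topological groups are \emph{equivalent as loop spaces} if their classifying spaces are homotopy equivalent. We ask how much of $X$ can be recovered from $\G(P)$.

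Fix a prime $p$. Two finite complexes are \emph{$p$-adically equivalent} if their $p$-profinite completions are equivalent; the definition is recalled in Section~\ref{sec:base}. For simply-connected complexes this says that $X^{\wedge}_{p}\simeq Y^{\wedge}_{p}$. In general it implies that the fundamental groups have the same pro-$p$ completion and that the mod-$p$ cochains are equivalent as $E_\infty$-algebras, so that cup products, Steenrod operations and Massey products all agree. The main result is that gauge groups retain all of this.

\begin{thm}
\label{main}
Let $X$ and $Y$ be connected finite $CW$-complexes and let $p$ be a prime. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ and $Y$ are $p$-adically equivalent;
\item[(b)] $B\map(X,G)^{\wedge}_{p}\simeq B\map(Y,G)^{\wedge}_{p}$ for every compact connected Lie group $G$;
\item[(c)] for infinitely many $n$ there are principal $SU(n)$-bundles $P$ over $X$ and $P'$ over $Y$ such that $B\G(P)^{\wedge}_{p}\simeq B\G(P')^{\wedge}_{p}$.
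\end{itemize}
\end{thm}

The content is that (c) implies (a). The bundles in (c) are arbitrary, and the equivalences are only equivalences of spaces. They need not respect evaluation maps, and they need not be compatible as $n$ varies. So if $X$ and $Y$ differ $p$-adically at one prime then, for all large $n$, no $SU(n)$-gauge group over $X$ is equivalent as a loop space to an $SU(n)$-gauge group over $Y$.

For simply-connected $4$-manifolds one structure group is enough, and the conclusion is integral.

\begin{thm}
\label{fourmfd}
Let $M$ and $M'$ be smooth, closed, simply-connected $4$-manifolds and let $G$ be a simply-connected, simple, compact Lie group. Then $\map(M,G)$ and $\map(M',G)$ are equivalent as loop spaces if and only if $M$ and $M'$ are homeomorphic.
\end{thm}

The starting point is the work of So and Theriault~\cite{ST}, which shows that the underlying spaces of these groups retain very little. They decompose $\Sigma M$ for a smooth, closed, orientable $4$-manifold $M$ with no $2$-torsion in its homology. It follows that the homotopy type of $\map(M,G)$ depends on $M$ only through its homology and whether it is Spin. They prove corresponding statements for gauge groups. Theorem~\ref{main} says that the $p$-adic information lost in such a decomposition is all carried by the multiplication.

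The closest earlier work is that of Kono and Tsukuda~\cite{KT}, who proved rigidity results of this kind for $SU(2)$-bundles over simply-connected $4$-manifolds. The case $G=SU(2)$ of Theorem~\ref{fourmfd} should be credited to them. Related cohomology calculations are due to Masbaum~\cite{Mas}. Other work fixes the base and varies the bundle. There are then finitely many homotopy types of gauge groups~\cite{CS}, but there may be infinitely many homotopy types of classifying spaces~\cite{Ts,KiT}. We know of no earlier result that recovers the homotopy type of a general base.

It is worth noting where the information is kept. Rationally, $B\G(P)$ is a product of Eilenberg--MacLane spaces and records only Betti numbers of $X$. In the limit $n=\infty$, the space $\map(X,BSU)$ depends only on the stable homotopy type of $X$. So Theorem~\ref{main} concerns torsion that is present for each large $n$ and disappears in the limit. The theorem has two limitations. It does not identify the bundle, and its proof uses a compactness argument, so it gives no explicit bound on how large $n$ must be. Applications are given in Section~\ref{sec:apps}.

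The proof has three stages. First, maps from classifying spaces into $B\G(P)$ are used to form centralizers inside the gauge group. This reconstructs the spaces $\map(X,S^{2b-1})$ together with the operation of joining maps into spheres. Second, in the stable range these joins compute the cochains of the powers of $X$, with all diagonals and projections. Third, a variant of Mandell's theorem~\cite{Man} shows that this diagram of cochains determines $X$.

\section{Preliminary information on maps between classifying spaces}
\label{sec:prelim}

Write $\hB H$ for the $p$-completion of the classifying space of a compact Lie group $H$. A subscript on a mapping space selects a component, and the subscript $0$ selects the component of the constant maps. By~\cite{Go,AB} there is a homotopy equivalence $B\G(P)\simeq\map_P(X,BG)$. This space is nilpotent of finite type, and by~\cite{BK}
\[B\G(P)^{\wedge}_{p}\simeq\map_P(X,\hB G).\]
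Let $\ev$ denote evaluation at a basepoint of $X$. Diagrams, natural transformations and Kan extensions are always homotopy coherent, in the sense of~\cite{HTT}.

For a torus $T$, let $T_\infty$ be the discrete subgroup of elements of $p$-power order. The map $BT_\infty\to BT$ is a mod-$p$ equivalence, so a homomorphism $T_\infty\to G$ induces a map $BT\to\hB G$. We use the following known results.

\begin{thm}
\label{known}
Let $G$ be a compact connected Lie group and let $H$ be a compact Lie group.
\begin{itemize}
\item[(a)] \textup{\cite{DZ,No,JMO2}} Every map $BT\to\hB G$ is induced by a homomorphism $\rho$ from $T_\infty$ to a maximal torus of $G$. If $C(\rho)$ is the centralizer of its image, then multiplication $C(\rho)\times T_\infty\to G$ induces a homotopy equivalence $\hB C(\rho)\to\map_\rho(BT,\hB G)$.
\item[(b)] \textup{\cite{Mi,FM}} The inclusion of constant maps $\hB G\to\map_0(BH,\hB G)$ is a homotopy equivalence.
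\item[(c)] \textup{\cite{JMO1,Mo}} If $H$ is connected, a map $BH\to\hB G$ is null homotopic provided that its restriction to a maximal torus is null homotopic.
\item[(d)] \textup{\cite{JMO2,DW}} Multiplication by the centre $Z(G)$ induces a homotopy equivalence $\hB Z(G)\to\map_{\mathrm{id}}(BG,\hB G)$.\qed
\end{itemize}
\end{thm}

By part (a), a map from $BT$ to $\hB U(n)$ or $\hB SU(n)$ has $n$ \emph{weights} $w_j\in H^2(BT;\Z_p)$. They are determined up to order by the total Chern class $\prod_j(1+w_j)$.

\begin{lemma}
\label{inj}
Let $\cB_X$ and $\cB_Y$ be components of $\map(X,\hB G)$ and $\map(Y,\hB G)$, and let $h\colon\cB_X\to\cB_Y$ be a homotopy equivalence. Let $\sigma\colon BT\to\cB_X$ be a map. If $\ev\circ\sigma$ is induced by an injective homomorphism then so is $\ev\circ h\circ\sigma$.
\end{lemma}

\begin{proof}
Otherwise there is a subgroup $E\subset T$ of order $p$ on which $\ev\circ h\circ\sigma$ is null homotopic. As $Y$ is connected, the adjoint of $h\circ\sigma|_{BE}$ then maps $Y$ into $\map_0(BE,\hB G)$. By Theorem~\ref{known}(b), $h\circ\sigma|_{BE}$ is null homotopic. Hence so is $\ev\circ\sigma|_{BE}$. This is impossible, since a faithful unitary representation of $G$ restricts to a representation of $E$ whose total mod-$p$ Chern class is not $1$.
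\end{proof}

\section{Reduction to the trivial bundle}
\label{sec:reduce}

Until the end of Section~\ref{sec:base}, let $X$ and $Y$ be connected finite complexes of dimension at most $d$, where $d\geq 2$. Write $U=U(N)$ and let $D\subset U$ be the circle of scalar matrices. A \emph{standard space for $X$ of rank $N$} is a space
\begin{equation}
\label{standard}
\cB=\map_0(X,\hB U)\times W,
\end{equation}
where $W$ is a component of $\map(X,\hB U(d))$. It is regarded as a space under $BU$, by the map which is the inclusion of constant maps in the first factor and is constant in the second.

\begin{prop}
\label{reduce}
Let $n\geq 2d+5$ and $N=n-d-1$. Let $P$ and $P'$ be principal $SU(n)$-bundles over $X$ and $Y$ with $B\G(P)^{\wedge}_p\simeq B\G(P')^{\wedge}_p$. Then there are standard spaces for $X$ and for $Y$ of rank $N$ which are homotopy equivalent under $BU$.
\end{prop}

\begin{proof}
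Let $h\colon\cB_X\to\cB_Y$ be the given equivalence, where $\cB_X=\map_P(X,\hB SU(n))$ and $\cB_Y=\map_{P'}(Y,\hB SU(n))$. Put $m=n-d=N+1$. For dimensional reasons the structure group of $P$ reduces to $SU(d)$. Block sum $SU(m)\times SU(d)\to SU(n)$ therefore gives a map
\[\sigma\colon BSU(m)\longrightarrow\cB_X\]
for which $\ev\circ\sigma$ is the standard inclusion.

First we find the weights of $\ev\circ h\circ\sigma$ on the diagonal torus $T\subset SU(m)$. They lie in $\Z_p\{e_1,\ldots,e_m\}/(e_1+\cdots+e_m)$. As the total Chern class comes from $BSU(m)$, they are permuted by the symmetric group $\Sigma_m$. The orbit of a nonzero weight is either of the form $\{ae_1,\ldots,ae_m\}$ or has at least $\binom{m}{2}$ elements. But $\binom m2\geq 2m>n$. So the weights are
\begin{equation}
\label{weights}
ae_1,\ldots,ae_m,0,\ldots,0
\end{equation}
for some $a\in\Z_p$. By Lemma~\ref{inj}, $a$ is a unit.

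Embed $U$ in $SU(m)$ by $u\mapsto\mathrm{diag}(u,\det u^{-1})$. Then $\sigma$ and $h\circ\sigma$ make $\cB_X$ and $\cB_Y$ into spaces under $BU$. For any space $\cB$ under $BU$, multiplication $BD\times BU\to BU$ gives a map $BU\to\map(BD,\cB)$. Let $\cB^D$ be the component containing its image. Then $h$ induces a homotopy equivalence $\cB_X^D\simeq\cB_Y^D$ under $BU$, and it remains to show that both spaces are standard.

The circle $D$ acts on $\C^n$ with weights $1$, $-N$ and $0$, of multiplicities $N$, $1$ and $d$. Its centralizer in $SU(n)$ is therefore $U\times U(d)$. By Theorem~\ref{known}(a), $\cB^D_X$ is a component of $\map(X,\hB U\times\hB U(d))$, and by the definition of $\sigma$ it is standard.

By~\eqref{weights}, the weights of $\ev\circ h\circ\sigma$ on $D$ are $a$, $-Na$ and $0$, with the same multiplicities. So $\cB^D_Y$ is a component of $\map(Y,\hB U\times\hB U(d))$. Its structure map is adjoint to a map
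\[(f_1,f_2)\colon Y\times BU\longrightarrow\hB U\times\hB U(d).\]
At the basepoint of $Y$, the weights of $f_1$ on $T$ are those members of~\eqref{weights} which restrict to $a$ on $D$, namely $ae_1,\ldots,ae_N$. The weights of $f_2$ are those which restrict to $0$, so they are all zero.

By Theorem~\ref{known}(c), $f_2|_{BU}$ is null homotopic. By Theorem~\ref{known}(b), $f_2$ then factors through the projection to $Y$. So the second coordinate of the structure map is constant. The map $f_1|_{BU}$ sends $c_i$ to $a^ic_i$, so it extends to a self-equivalence $\psi$ of $\hB U$. By Theorem~\ref{known}(d) there is a map $\ell\colon Y\to\hB D$ such that $f_1$ is homotopic to $(y,u)\mapsto\psi(\ell(y)\cdot u)$. Now $g\mapsto\psi\circ(\ell\cdot g)$ is a self-equivalence of $\map(Y,\hB U)$. It carries the inclusion of constant maps to the first coordinate of the structure map. Hence $\cB^D_Y$ is equivalent under $BU$ to a standard space.
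\end{proof}

\section{Recovering the cochains of the powers of $X$ I}
\label{sec:powers1}

In this section we show that a standard space for $X$, given only as a space under $BU$, determines the chains on a certain diagram of joins. From now on chains and cochains have coefficients in $\F$. They are regarded as objects of the derived $\infty$-category $\cD$ of $\F$, graded homologically. The reduced chain complex $\widetilde C_*$ is the fibre of the augmentation, so it needs no basepoint.

Let $\cQ$ be the following poset. An element $\lambda$ is a finite, possibly empty, collection of pairwise disjoint finite sets of positive integers, called \emph{blocks}, such that
\begin{equation}
\label{size}
|B|\geq(|\lambda|+1)d\qquad\text{for every }B\in\lambda.
\end{equation}
Put $\lambda\leq\lambda'$ if each block of $\lambda$ is contained in a block of $\lambda'$. Let $\cQ_N$ be the finite subposet in which all blocks lie in $\{1,\ldots,N-1\}$.

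An element $\lambda\in\cQ_N$ gives a decomposition $\C^N=V_0\oplus\bigoplus_{B\in\lambda}V_B$, where $V_B=\C^B$ and $V_0\neq0$. Let $L_\lambda=\prod_{B\in\lambda}U(V_B)\subset U$. If $\lambda\leq\lambda'$ then $L_\lambda\subset L_{\lambda'}$.

For a space $F$ with a group action, let $F^{(X)}\subset\map(X,F)$ be the subspace of maps whose image lies in a single orbit. Define $J_X(\lambda)$ to be $(S^{2N-1})^{(X)}$ for the action of $L_\lambda$. Inclusions make $J_X$ a functor on $\cQ_N$. A point of $J_X(\lambda)$ is a map $f=f_0+\sum_B f_B$ from $X$ to $S^{2N-1}$ for which $f_0$ and the norms $|f_B|$ are constant. So, with $S(V)$ denoting the unit sphere, $J_X(\lambda)$ is weakly equivalent to the join
\begin{equation}
\label{join}
S(V_0)\ast\mathop{\ast}_{B\in\lambda}\map(X,S(V_B)).
\end{equation}

We rebuild this diagram from double centralizers. A \emph{block subgroup} of $U$ is a subgroup $H=\prod_sU(V_s)$, where the $V_s$ are mutually orthogonal nonzero subspaces of $\C^N$ whose sum has a nonzero orthogonal complement $V_0$. They need not be coordinate subspaces. Let $\cO$ be the topological category of the orbits $U/H$, for $H$ a block subgroup, and $U$-maps between them.

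For $A\in\cO$, let $A_{hU}=EU\times_UA$. Let $C(A)$ be the group of $U$-maps from $A$ to $U$, where $U$ acts on itself by conjugation. If $A=U/H$ then $A_{hU}\simeq BH$ and $C(A)$ is the centralizer of $H$. The space $A_{hU}$ is the classifying space of the action groupoid of $A$. The formula
\[(u\colon x\to ux,\ z,\ c)\longmapsto z\,u\,c(x)\]
defines a functor to $U$ from the product of this groupoid with $D\times C(A)$. Taking classifying spaces and adjoints gives a map
\begin{equation}
\label{pairing}
A_{hU}\times BD\longrightarrow\map(BC(A),BU)
\end{equation}
which is natural in $A$.

\begin{lemma}
\label{double}
The map~\eqref{pairing} induces a homotopy equivalence from $(A_{hU})^{\wedge}_p\times\hB D$ to a component of $\map(BC(A),\hB U)$.
\end{lemma}

\begin{proof}
Let $A=U/H$. Then $C(A)=Z(H)\times U(V_0)$, and $Z(H)$ is a torus with centralizer $H\times U(V_0)$. By Theorem~\ref{known}(a), the component in question is the component of
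\[\map(BU(V_0),\hB H\times\hB U(V_0))\]
containing the inclusion of the second factor. By Theorem~\ref{known}(b) and (d), this is $\hB H\times\hB Z(U(V_0))$. All of these equivalences are induced by multiplication in $U$. Finally, as $V_0\neq 0$, multiplication is an isomorphism from $H\times D$ to $H\times Z(U(V_0))$.
\end{proof}

Let $\cB$ be any space under $BU$. By~\eqref{pairing} there is a natural map $A_{hU}\to\map(BC(A),\cB)$. Define $\Theta_{\cB}(A)$ to be the component containing its image. This is a functor on $\cO$. Extend it to finite $U$-$CW$-complexes by left Kan extension:
\[\Theta_{\cB}(E)=\hocolim_{A\to E,\ A\in\cO}\Theta_{\cB}(A).\]
The extended functor preserves finite homotopy colimits, since each fixed point functor $E\mapsto E^H$ does. In particular, it commutes with taking the product with a trivial $U$-space.

The identity coset gives $(U/L_\lambda)_{hU}$, and hence $\Theta_{\cB}(U/L_\lambda)$, a basepoint which is natural in $\lambda$. Define $J_{\cB}(\lambda)$ by the homotopy fibration
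\[J_{\cB}(\lambda)\longrightarrow\Theta_{\cB}(U/L_\lambda\times S^{2N-1})\longrightarrow\Theta_{\cB}(U/L_\lambda).\]
By construction, the functor $J_{\cB}$ on $\cQ_N$ depends only on the homotopy type of $\cB$ under $BU$.

\begin{prop}
\label{intrinsic}
If $\cB$ is a standard space for $X$ of rank $N$ then $\widetilde C_*(J_{\cB})$ and $\widetilde C_*(J_X)$ are equivalent as functors from $\cQ_N$ to $\cD$.
\end{prop}

\begin{proof}
Write $\cB$ as in~\eqref{standard}. By Theorem~\ref{known}(b), the inclusion $W\to\map_0(BC(A),W)$ is a homotopy equivalence. So Lemma~\ref{double} gives a natural equivalence under $A_{hU}$,
\begin{equation}
\label{theta}
\Theta_{\cB}(A)\simeq\map_0(X,(A_{hU})^{\wedge}_p)\times W',
\end{equation}
where $W'=\map_0(X,\hB D)\times W$ does not depend on $A$.

We compare this with two other functors. Let $\Theta_X$ be the left Kan extension of the functor $A\mapsto\map_0(X,A_{hU})$ on $\cO$. By~\eqref{theta}, completion and the basepoint of $W'$ give a natural map $\Theta_X\to\Theta_{\cB}$. Next, the group $\G=\map(X,U)$ acts on $E^{(X)}$ for any $U$-space $E$. Put
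\[\Psi(E)=\map(X,EU)\times_{\G}E^{(X)}.\]
For an orbit $A$, the space $\Psi(A)$ is the union of those components of $\map(X,A_{hU})$ on which the induced $U$-bundle is trivial. So $\Theta_X(A)\subset\Psi(A)$, and the universal property of the Kan extension gives a natural map $\Theta_X\to\Psi$.

Let $\Gamma$ be one of these three functors and let $L=L_\lambda$. For an $L$-space $F$, let $j_\Gamma(F)$ be the homotopy fibre of $\Gamma(U\times_LF)\to\Gamma(U/L)$. Since $U\times_LS^{2N-1}=U/L\times S^{2N-1}$, we obtain maps
\begin{equation}
\label{zigzag}
J_{\cB}(\lambda)=j_{\Theta_{\cB}}(S^{2N-1})\longleftarrow j_{\Theta_X}(S^{2N-1})\longrightarrow j_\Psi(S^{2N-1})
\end{equation}
which are natural in $\lambda$.

The space $j_\Psi(F)$ is also the homotopy fibre of the $\G$-map $(U\times_LF)^{(X)}\to\map(X,U/L)$. The orbit map $\G\to\map(X,U/L)$ has local sections, so this $\G$-map is a fibre bundle over the component of the basepoint. Its fibre is $F^{(X)}$. Thus the inclusion $F^{(X)}\to j_\Psi(F)$ is a weak equivalence. In particular, the right term of~\eqref{zigzag} is naturally equivalent to $J_X(\lambda)$.

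It remains to show that, for each $\lambda$, both maps in~\eqref{zigzag} are mod-$p$ homology isomorphisms. As an $L$-space, $S^{2N-1}$ is the join of the spheres $S(V_s)$ for $s\in\{0\}\cup\lambda$. So it is the homotopy colimit of the products $F_\omega=\prod_{s\in\omega}S(V_s)$, where $\omega$ runs over the nonempty subsets of $\{0\}\cup\lambda$. All three functors $j_\Gamma$ preserve this homotopy colimit. For $\Theta_{\cB}$ and $\Theta_X$ this holds because homotopy fibres over a fixed base commute with homotopy colimits. For $\Psi$ it holds by~\eqref{join}. It is therefore enough to consider $F_\omega$.

We have $F_\omega=L/H\times K$, where $H$ is a block subgroup, $L/H$ is a product of spheres $S(V_B)$, and $K$ is $S(V_0)$ or a point, with trivial action. By~\eqref{size}, $\map(X,L/H)$ is simply-connected. So it is the homotopy fibre of $\map_0(X,BH)\to\map_0(X,BL)$. Hence $j_{\Theta_X}(F_\omega)\to j_\Psi(F_\omega)$ is an equivalence, both sides being $\map(X,L/H)\times K$. In $j_{\Theta_{\cB}}(F_\omega)$ the factor $W'$ cancels, leaving $\map(X,(L/H)^{\wedge}_p)\times K$. The map to it is $p$-completion on the first factor, so it is a mod-$p$ homology isomorphism.
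\end{proof}

\section{Recovering the cochains of the powers of $X$ II}
\label{sec:powers2}

Let $\Fin$ be the category of finite sets. For a space $X$, define
\[A_X\colon\Fin\longrightarrow\cD,\qquad A_X(I)=C^*(X^I).\]
The aim of this section is Proposition~\ref{powers}, which recovers $A_X$ from the gauge groups. Let $\pi\colon\cQ\to\Fin$ send $\lambda$ to its set of blocks. Here $\lambda\leq\lambda'$ is sent to the function taking a block to the block which contains it.

\begin{lemma}
\label{stable}
There is an equivalence of functors on $\cQ_N$
\[A_X\circ\pi\simeq\tau_{\leq0}\big(\Sigma^{1-2N}\widetilde C_*(J_X)\big).\]
\end{lemma}

\begin{proof}
Evaluate each block at its own point of $X$:
\[e_\lambda\colon X^\lambda\times J_X(\lambda)\longrightarrow S^{2N-1},\qquad e_\lambda\big((x_B),f\big)=f_0+\sum_{B\in\lambda}f_B(x_B).\]
This has norm one because each $|f_B|$ is constant. Suppose that $\lambda\leq\lambda'$, that $f\in J_X(\lambda)$, and that $x'\in X^{\lambda'}$ has image $x\in X^\lambda$. Then $e_\lambda(x,f)=e_{\lambda'}(x',f)$. So the adjoint $J_X(\lambda)\to\map(X^\lambda,S^{2N-1})$ is natural in $\lambda$, and it induces a natural map
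\begin{equation}
\label{slant}
\Sigma^{1-2N}\widetilde C_*(J_X(\lambda))\longrightarrow C^*(X^\lambda).
\end{equation}
The target has homology only in degrees $\leq0$. It suffices to show that~\eqref{slant} is a homology isomorphism in those degrees.

Under~\eqref{join}, $e_\lambda$ is a join of evaluation maps. So in homology~\eqref{slant} is, up to sign, the tensor product over $B\in\lambda$ of the slant products
\begin{equation}
\label{oneblock}
\widetilde H_{t+i}(\map(X,S^t))\longrightarrow H^{-i}(X),\qquad t=2|B|-1.
\end{equation}
Let $E$ be the function spectrum of maps from $X_+$ to $\Sigma^\infty S^t$. It is $(t-d-1)$-connected. By the Freudenthal theorem, $\map(X,S^t)\to\Omega^\infty E$ is $(2t-1-d)$-connected and $\Sigma^\infty\Omega^\infty E\to E$ is $(2t-2d)$-connected. Hence~\eqref{oneblock} is an isomorphism for $i<t-2d$, and both sides vanish for $i<-d$. If $t_0$ is the least value of $t$, the tensor product is therefore an isomorphism in degrees less than
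\[t_0-2d-(|\lambda|-1)d=t_0-(|\lambda|+1)d.\]
This number is positive by~\eqref{size}.
\end{proof}

Next, no information is lost in passing from $\Fin$ to $\cQ$. This is a discrete form of the familiar comparison between finite sets and disjoint unions of discs; compare~\cite[Section 5.5.2]{HA}.

\begin{lemma}
\label{faithful}
The restriction functor $\pi^*\colon\Fun(\Fin,\cD)\to\Fun(\cQ,\cD)$ is fully faithful.
\end{lemma}

\begin{proof}
Its left adjoint is left Kan extension, and we show that the counit is an equivalence. For a functor $A$ and a finite set $I$, the counit is the map
\[\hocolim_{(\lambda,\ \phi\colon\lambda\to I)}A(\lambda)\longrightarrow A(I).\]
Let $\mathcal R$ be the subposet of the indexing poset on which $\phi$ is a bijection.

Fix any $(\lambda,\phi)$, and for $i\in I$ let $C_i$ be the union of the blocks in $\phi^{-1}(i)$. The elements of $\mathcal R$ above $(\lambda,\phi)$ are the families $(B_i)_{i\in I}$ of disjoint finite sets with $B_i\supset C_i$ and $|B_i|\geq(|I|+1)d$. Given finitely many such families, choose disjoint sets $E_i$ of size $(|I|+1)d$ which avoid all of them and all the $C_i$. The inequalities
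\[(B_i)\leq(B_i\cup E_i)\geq(C_i\cup E_i)\]
contract the given finite subposet to a point. So the poset of elements of $\mathcal R$ above $(\lambda,\phi)$ is weakly contractible.

By Quillen's Theorem A~\cite[Theorem 4.1.3.1]{HTT}, $\mathcal R$ is cofinal. Taking $\lambda$ to be empty shows that $\mathcal R$ is itself weakly contractible. On $\mathcal R$ each map $A(\lambda)\to A(I)$ is an equivalence. Hence so is the counit.
\end{proof}

\begin{prop}
\label{powers}
If condition \textup{(c)} of Theorem~\ref{main} holds then $A_X\simeq A_Y$.
\end{prop}

\begin{proof}
Let $\mathcal E_N$ be the space of equivalences between the restrictions of $A_X\circ\pi$ and $A_Y\circ\pi$ to $\cQ_N$. By Proposition~\ref{reduce}, Proposition~\ref{intrinsic} and Lemma~\ref{stable}, $\mathcal E_N$ is nonempty for infinitely many $N$. As there are restriction maps $\mathcal E_{N+1}\to\mathcal E_N$, it is nonempty for all $N$.

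The poset $\cQ_N$ is finite, and the values of both functors have finite total homology. So the complex of natural transformations between them has finite total homology, and $\pi_0(\mathcal E_N)$ is finite. An inverse limit of nonempty finite sets is nonempty, and $\pi_0(\holim\mathcal E_N)\to\lim\pi_0(\mathcal E_N)$ is onto. Thus $\holim\mathcal E_N$ is nonempty. Since $\cQ$ is the union of the $\cQ_N$, a point of this space is an equivalence $A_X\circ\pi\simeq A_Y\circ\pi$. Now apply Lemma~\ref{faithful}.
\end{proof}

\section{The $p$-adic homotopy type of the base}
\label{sec:base}

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of them finite $p$-groups. A connected finite complex $Y$ maps to a tower $\{Y_i\}$ of connected $p$-finite spaces with
\[\colim_i H^*(Y_i;\F)\cong H^*(Y;\F).\]
For example, one may take Postnikov sections of the stages of the Bousfield--Kan tower~\cite{BK}. The tower $\{Y_i\}$ is the \emph{$p$-profinite completion} of $Y$~\cite{Mor,DAG}.

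Put $\widehat Y=\holim Y_i$. A map $f\colon X\to\widehat Y$ induces a homomorphism
\[f^*\colon H^*(Y;\F)\cong\colim_i H^*(Y_i;\F)\longrightarrow H^*(X;\F).\]
We say that $X$ and $Y$ are \emph{$p$-adically equivalent} if there is a map $f$ for which $f^*$ is an isomorphism. In other words, $\{Y_i\}$ is also a $p$-profinite completion of $X$. If $Y$ is simply-connected then $\widehat Y\simeq Y^{\wedge}_p$.

Mandell's theorem recovers the $p$-adic homotopy type from the $E_\infty$-algebra of cochains. We have less than this, since the equivalence in Proposition~\ref{powers} is not known to respect the K\"unneth maps $A_X(I)\otimes A_X(I')\to A_X(I\sqcup I')$. We show that the functor alone is enough. An analogous statement for finite-dimensional commutative algebras is due to Podkorytov~\cite{Po}. The following lemma is a form of Anderson's cosimplicial model for a mapping space~\cite{An}. Write $\Hom$ for the complex of natural transformations.

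\begin{lemma}
\label{anderson}
Let $K$ be a $p$-finite space and let $X$ be a finite complex. Then the natural map $C_*(\map(X,K))\to\Hom(A_K,A_X)$ is an equivalence.
\end{lemma}

\begin{proof}
If $X$ is a finite set then $A_X(I)$ is the space of functions on the set of maps $I\to X$. So the Yoneda lemma identifies $\Hom(A_K,A_X)$ with the dual of $A_K(X)=C^*(K^X)$.

In general, up to homotopy $X$ is the realization of a simplicial finite set $X_\bullet$. Realization commutes with finite products, so $A_X$ is the totalization of $A_{X_\bullet}$. Hence the map in the statement is dual to the map
\[|C^*(K^{X_\bullet})|\longrightarrow C^*(\map(X,K)).\]
By the K\"unneth theorem, the source is the tensor $X\otimes C^*(K)$ in $E_\infty$-algebras over $\F$. The Eilenberg--Moore theorem holds for $p$-finite spaces, and says that $C^*$ carries their finite homotopy limits to finite homotopy colimits of $E_\infty$-algebras~\cite{Dw,DAG}. As $X$ is finite, the map is an equivalence.
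\end{proof}

\begin{thm}
\label{functor}
Let $X$ and $Y$ be connected finite complexes. If $A_X\simeq A_Y$ then $X$ and $Y$ are $p$-adically equivalent.
\end{thm}

\begin{proof}
Let $\alpha\colon A_Y\to A_X$ be an equivalence. By Lemma~\ref{anderson}, its composite with $A_{Y_i}\to A_Y$ defines an element $\alpha_i$ of $H_0(\map(X,Y_i);\F)$, that is, a linear combination of homotopy classes of maps $X\to Y_i$. By naturality, $\alpha_{i+1}$ maps to $\alpha_i$. So a class with nonzero coefficient in $\alpha_i$ lifts to a class with nonzero coefficient in $\alpha_{i+1}$. Repeating this, it lifts to a map $X\to\widehat Y$.

Choose $i$ so that $H^*(Y_i;\F)\to H^*(Y;\F)$ is onto, and lift each class occurring in $\alpha_i$. This gives finitely many maps $f_r\colon X\to\widehat Y$ and scalars $a_r$ such that, for every $k\geq0$, the map which $\alpha$ induces on $H^*(Y^k;\F)$ is $\sum_ra_r(f_r^*)^{\otimes k}$. In the same way $\alpha^{-1}$ induces $\sum_sb_s(g_s^*)^{\otimes k}$, for finitely many maps $g_s\colon Y\to\widehat X$. Therefore
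\[\sum_{r,s}a_rb_s\,(f_r^*g_s^*)^{\otimes k}=\mathrm{id}^{\otimes k}\qquad\text{for all }k\geq0.\]
If $v_1,\ldots,v_q$ are distinct elements of a finite-dimensional vector space then the sequences $(v_j^{\otimes k})_{k\geq0}$ are linearly independent, because a polynomial function can take any prescribed values at the $v_j$. Apply this to the space of linear endomorphisms of $H^*(X;\F)$. It follows that $f_r^*g_s^*=\mathrm{id}$ for some $r$ and $s$, so $f_r^*$ is onto. As $\alpha$ is an equivalence, $H^*(X;\F)$ and $H^*(Y;\F)$ have the same finite dimension. Hence $f_r^*$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (c). By Proposition~\ref{powers} and Theorem~\ref{functor}, (c) implies (a).

Suppose that (a) holds. For a simply-connected $p$-finite space $K$, consider the natural maps
\[\map(Y,K)\longleftarrow\hocolim_i\map(Y_i,K)\longrightarrow\map(X,K).\]
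By hypothesis they are equivalences when $K=K(\F,j)$. Sequential homotopy colimits commute with homotopy fibres, so by induction on a principal refinement of the Postnikov tower they are equivalences for every such $K$. Now $\hB G$ is the homotopy limit of a tower of such spaces. So there is an equivalence $\map(Y,\hB G)\simeq\map(X,\hB G)$ which is compatible with constant maps. Restricting to their component gives (b).
\end{proof}

\section{Applications}
\label{sec:apps}

We give three applications. The first is integral. Wilkerson~\cite{Wi} proved that, among simply-connected finite complexes, only finitely many homotopy types have the same $p$-completions as a given one at every prime. Combining this with Theorem~\ref{main} gives the following.

\begin{cor}
Let $X$ and $Y$ be simply-connected finite complexes. Suppose that, for infinitely many $n$, some $SU(n)$-gauge group over $Y$ is equivalent as a loop space to some $SU(n)$-gauge group over $X$. Then $X^{\wedge}_p\simeq Y^{\wedge}_p$ for every prime $p$. In particular, $X$ and $Y$ have isomorphic homotopy groups, and for a given $X$ there are only finitely many such homotopy types $Y$.\qed
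\end{cor}

The second application is to non-simply-connected $4$-manifolds. For a closed, oriented $4$-manifold $M$, let $\G_k(M)$ be the gauge group of the principal $SU(n)$-bundle with second Chern class $k$.

\begin{cor}
For each $q\geq1$ there are smooth, closed, Spin $4$-manifolds $M_1,\ldots,M_q$ with the following property. For all large $n$ and all $k$, the groups $\G_k(M_1),\ldots,\G_k(M_q)$ are homotopy equivalent but pairwise inequivalent as loop spaces.
\end{cor}

\begin{proof}
Let $N_j$ be obtained by zero-framed surgery on a three-component link with vanishing linking numbers and triple linking number $p^j$. Then $H_1(N_j;\Z)\cong\Z^3$, and the cup product of a basis of $H^1(N_j;\Z)$ is $p^j$ times a generator. The manifolds $M_j=N_j\times S^1$ are Spin and have the integral homology of the $4$-torus. By~\cite[Proposition 6.3]{ST}, their gauge groups $\G_k(M_j)$ are homotopy equivalent.

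A $p$-adic equivalence preserves cohomology rings with coefficients in $\Z/p^{q+1}\Z$. With these coefficients, the fourfold products of degree one classes generate a subgroup of index $p^j$ in $H^4(M_j)$. So no two of the $M_j$ are $p$-adically equivalent, and Theorem~\ref{main} applies.
\end{proof}

The third application is Theorem~\ref{fourmfd}. The signature is not determined by $p$-adic homotopy types, so the centralizer method has to be combined with a rational argument.

\begin{proof}[Proof of Theorem~\ref{fourmfd}]
Homeomorphic manifolds have isomorphic current groups. Conversely, let
\[h\colon\map_0(M,BG)\longrightarrow\map_0(M',BG)\]
be a homotopy equivalence. All the mapping spaces below are nilpotent with finite fundamental group, so basepoints may be ignored in $\pi_2\otimes\Q$.

Let $c$ generate $H^4(BG;\Z)$. Pulling $c$ back to $S^2\times M$ and taking the middle K\"unneth component defines a homomorphism
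\[\mu\colon\pi_2(\map_0(M,BG))\otimes\Q\longrightarrow H^2(M;\Q).\]
Define $\mu'$ for $M'$ in the same way. We use the same letters after $p$-completion, when the coefficients become $\Q_p$. Fix a maximal torus $T$. The class $c$ restricts to a nondegenerate form $\langle\ ,\ \rangle$ on $\pi_1(T)\otimes\Q$. Fix a root, let $K\cong SU(2)$ be the corresponding subgroup, and let $T'\subset T$ be the identity component of the kernel of the root. The centralizer of $T'$ is $L=K\cdot T$. The map $\mu$ restricts to an isomorphism on $\pi_2(\map_0(M,BK))\otimes\Q$, and this gives a right inverse $j$ for $\mu$. Define
\[\phi=\mu'\circ h_*\circ j\colon H^2(M;\Q)\longrightarrow H^2(M';\Q).\]
We will show that $\phi$ is an isomorphism which preserves the intersection forms up to a scalar.

Complete at an arbitrary prime $p$. Let $\sigma\colon BT\to BG\to\map_0(M,\hB G)$ be the inclusion of constant maps. By Lemma~\ref{inj}, $\ev\circ h\circ\sigma$ is induced by an injection $\rho\colon T_\infty\to T_\infty$, which is necessarily an automorphism. Its centralizer is $T$. By Theorem~\ref{known}(a), the adjoint of $h\circ\sigma$ lifts to a map
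\[M'\times BT\longrightarrow\hB T,\qquad(y,t)\mapsto a(y)\cdot\rho(t),\]
for some $a\in H^2(M';\Z_p)\otimes\pi_1(T)$. So $\mu'\circ(h\circ\sigma)_*$ sends $t\in\pi_2(BT)$ to $\langle a,\rho(t)\rangle$. But $\sigma$ factors through $BG$, and $\pi_2(BG)=0$. Hence $a=0$.

Applying $\map(BT',-)$ and Theorem~\ref{known}(a) therefore gives a homotopy equivalence
\[h'\colon\map_0(M,\hB L)\longrightarrow\map_0(M',\hB L')\]
covering $h$, where $L'$ is the centralizer of $\rho(T'_\infty)$. The roots of $L'$ vanish on a hyperplane in $\pi_1(T)\otimes\Q_p$, so there is at most one pair of them. Also $L'\neq T$, since the source of $h'$ has $\hB L$ as a retract while $\map_0(M',\hB T)\simeq\hB T$. So $L'$, like $L$, has semisimple rank one.

Take $p=2$. The universal covers of $L$ and $L'$ are homotopy equivalent to $S^3$, so on fundamental groups $h'$ gives $[M,S^3]\cong[M',S^3]$. By Steenrod's classification~\cite{St}, $[M,S^3]$ is $H^4(M;\Z/2\Z)/Sq^2H^2(M;\Z)$. This is $\Z/2\Z$ if the intersection form is even and $0$ if it is odd. Thus the two forms have the same parity.

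Return to an arbitrary $p$. We have
\[\pi_2(\map_0(M',\hB L'))\otimes\Q\cong\big(\pi_2(\hB L')\otimes\Q\big)\oplus H^2(M';\Q_p).\]
The first summand comes from constant maps, so it maps to zero in $\pi_2(\map_0(M',\hB G))\otimes\Q$. The map $\mu'$ is injective on the second. Since $h'$ covers $h$, the injection $h_*\circ j$ takes values in the image of this group. So $\phi$ is injective. By symmetry $M$ and $M'$ have the same second Betti number, and $\phi$ is an isomorphism.

Next, let $x\in H^2(M;\Z_p)$ be nonzero with $x^2=0$. We claim that $\phi(x)^2=0$. Consider the composite
\[M\times BU(1)\longrightarrow\hB U(1)\longrightarrow\hB K,\]
where the first map is $(y,t)\mapsto x(y)\cdot t$ and the second is the inclusion of a maximal torus. Its restriction to $M$ has second Chern class $-x^2=0$, so is null homotopic. The adjoint $BU(1)\to\map_0(M,\hB K)$ carries a generator of $\pi_2$ to a nonzero multiple of $j(x)$. Composing with $h'$ gives a map $M'\times BU(1)\to\hB L'$ which is null homotopic on $M'$. Its restriction to $BU(1)$ is induced by some $\tau\in\pi_1(T)\otimes\Z_p$, whose centralizer in $L'$ is either $L'$ or $T$.

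If the centralizer were $L'$, then by Theorem~\ref{known}(a) the map would factor through the projection to $BU(1)$, giving $\phi(x)=0$. So the centralizer is $T$, and the map lifts to $(y,t)\mapsto b(y)\cdot\tau(t)$ for some $b\colon M'\to\hB T$ which becomes null homotopic in $\hB L'$. The degree two classes of $\hB L'$ vanish on $b$, so $b=x'\otimes\gamma$, where $\gamma$ is a coroot of $L'$ and $x'\in H^2(M';\Q_p)$. The class $c$ also vanishes on $b$, so $(x')^2=0$. Finally, $\phi(x)$ is a multiple of $\langle\gamma,\tau\rangle x'$. This proves the claim.

Suppose that the second Betti number is at least $2$, and take $p=5$. The intersection form of $M$ is unimodular and $-1$ is a square in $\Q_5$, so the form is isotropic over $\Q_5$. A quadratic form which vanishes on the zero set of a nondegenerate isotropic form is a scalar multiple of it. So $\phi$ preserves the intersection forms up to a scalar. This scalar is rational and nonzero because $\phi$ is a rational isomorphism. Hence the signatures of $M$ and $M'$ agree up to sign. The same conclusion is clear when the second Betti number is $0$ or $1$.

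After a choice of orientations, the two intersection forms now have the same rank, signature and parity. They are isomorphic, by the classification of indefinite unimodular forms and by Donaldson's theorem~\cite{Do} in the definite case. By Freedman's theorem~\cite{Fr}, $M$ and $M'$ are homeomorphic.
\end{proof}

\begin{thebibliography}{JMO2}

\bibitem[An]{An} D.W. Anderson, A generalization of the Eilenberg--Moore spectral sequence, \emph{Bull. Amer. Math. Soc.} \textbf{78} (1972), 784--786.

\bibitem[AB]{AB} M.F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BK]{BK} A.K. Bousfield and D.M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem[CS]{CS} M.C. Crabb and W.A. Sutherland, Counting homotopy types of gauge groups, \emph{Proc. London Math. Soc.} \textbf{81} (2000), 747--768.

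\bibitem[Do]{Do} S.K. Donaldson, An application of gauge theory to four-dimensional topology, \emph{J. Differential Geom.} \textbf{18} (1983), 279--315.

\bibitem[Dw]{Dw} W.G. Dwyer, Strong convergence of the Eilenberg--Moore spectral sequence, \emph{Topology} \textbf{13} (1974), 255--265.

\bibitem[DW]{DW} W.G. Dwyer and C.W. Wilkerson, The center of a $p$-compact group, \emph{Contemp. Math.} \textbf{181} (1995), 119--157.

\bibitem[DZ]{DZ} W.G. Dwyer and A. Zabrodsky, Maps between classifying spaces, \emph{Algebraic topology, Barcelona 1986}, Lecture Notes in Math. \textbf{1298}, Springer, 1987, 106--119.

\bibitem[Fr]{Fr} M.H. Freedman, The topology of four-dimensional manifolds, \emph{J. Differential Geom.} \textbf{17} (1982), 357--453.

\bibitem[FM]{FM} E.M. Friedlander and G. Mislin, Locally finite approximation of Lie groups I, \emph{Invent. Math.} \textbf{83} (1986), 425--436.

\bibitem[Go]{Go} D.H. Gottlieb, Applications of bundle map theory, \emph{Trans. Amer. Math. Soc.} \textbf{171} (1972), 23--50.

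\bibitem[JMO1]{JMO1} S. Jackowski, J. McClure and B. Oliver, Homotopy classification of self-maps of $BG$ via $G$-actions I, II, \emph{Ann. of Math.} \textbf{135} (1992), 183--270.

\bibitem[JMO2]{JMO2} S. Jackowski, J. Mc\-Clure and B. Oliver, Self homotopy equivalences of classifying spaces of compact connected Lie groups, \emph{Fund. Math.} \textbf{147} (1995), 99--126.

\bibitem[KiT]{KiT} D. Kishimoto and M. Tsutaya, Infiniteness of $A_\infty$-types of gauge groups, \emph{J. Topol.} \textbf{9} (2016), 181--191.

\bibitem[KT]{KT} A. Kono and S. Tsukuda, $4$-manifolds $X$ over $BSU(2)$ and the corresponding homotopy types $\map(X,BSU(2))$, \emph{J. Pure Appl. Algebra} \textbf{151} (2000), 227--237.

\bibitem[L1]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[L2]{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: rational and $p$-adic homotopy theory}, 2011.

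\bibitem[L3]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man]{Man} M.A. Mandell, $E_\infty$ algebras and $p$-adic homotopy theory, \emph{Topology} \textbf{40} (2001), 43--94.

\bibitem[Mas]{Mas} G. Masbaum, On the cohomology of the classifying space of the gauge group over some $4$-complexes, \emph{Bull. Soc. Math. France} \textbf{119} (1991), 1--31.

\bibitem[Mi]{Mi} H. Miller, The Sullivan conjecture on maps from classifying spaces, \emph{Ann. of Math.} \textbf{120} (1984), 39--87.

\bibitem[M\o]{Mo} J.M. M\o ller, Rational isomorphisms of $p$-compact groups, \emph{Topology} \textbf{35} (1996), 201--225.

\bibitem[Mor]{Mor} F. Morel, Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$, \emph{Bull. Soc. Math. France} \textbf{124} (1996), 347--373.

\bibitem[No]{No} D. Notbohm, Maps between classifying spaces, \emph{Math. Z.} \textbf{207} (1991), 153--168.

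\bibitem[Po]{Po} S.S. Podkorytov, Commutative algebras and representations of the category of finite sets, \emph{J. Math. Sci.} \textbf{183} (2012), 681--684.

\bibitem[ST]{ST} T. So and S. Theriault, The suspension of a $4$-manifold and its applications, arXiv preprint, 2019.

\bibitem[St]{St} N.E. Steenrod, Products of cocycles and extensions of mappings, \emph{Ann. of Math.} \textbf{48} (1947), 290--320.

\bibitem[Ts]{Ts} S. Tsukuda, Comparing the homotopy types of the components of $\map(S^4,BSU(2))$, \emph{J. Pure Appl. Algebra} \textbf{161} (2001), 235--243.

\bibitem[Wi]{Wi} C.W. Wilkerson, Applications of minimal simplicial groups, \emph{Topology} \textbf{15} (1976), 111--130.

\end{thebibliography}

\end{document}
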